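\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Implementation with Uncertain Evidence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banerjee and Chen show that, when agents know the state and privately draw
hard evidence, a social choice function can be implemented in mixed-strategy
Bayesian Nash equilibrium by a finite mechanism exactly when it satisfies No
Perfect Deceptions. We give a short, self-contained proof. Each agent states
her own evidence distribution, forecasts what a neighbor will submit, and
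submits evidence. The forecast is chosen from a finite menu of Euclidean
projections. A single inequality for these projections handles refutable and
nonrefutable lies together, so the challenge and reflection reports of the
original construction can be dropped, along with its hierarchy of transfer
scales. As in the original, two agents suffice, equilibrium transfers are
zero, and off-equilibrium transfers exceed the bound on utility differences
by an arbitrarily small amount.
\end{abstract}

\section{Introduction}

A designer who cannot observe the state can ask agents to back their
statements with evidence. If the state determines what evidence each agent
holds, any difference in evidence is enough to tell two states apart
\citep{BL2012,BCS2024}. If evidence is random, an agent may withhold some of
it so that her submissions look as though they came from another state.
\citet{BC} identify when this defeats the designer. Their condition, \emph{No
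Perfect Deceptions} (NPD), asks that two states receive the same outcome
whenever, at the first, agents can imitate the evidence distribution of the
second and never hold evidence against it. Their main theorem says that NPD
is necessary and sufficient for implementation by a finite mechanism.

The difficult direction is sufficiency. The mechanism of Banerjee and Chen
has five message components and five transfers. A scoring rule and a
cross-check make the agents agree on a state. A reflection report then
removes refutable lies, and a system of challenge bets removes nonrefutable
ones. Because these devices interfere with one another, their stakes have to
be ranked. This paper proves the same theorem with three message components
and three transfers. We keep their scoring rule, cross-check, and reward for
evidence, and make two changes.

The first change is to the set of forecasts. Banerjee and Chen let an agent
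forecast only distributions that belong to some state. A false state may then
be the best available forecast even though it is imitated poorly. We add one
forecast for each pair consisting of a true state and a lie. Among the
distributions that the neighbor can produce without hiding a refutation, it
is the one closest to the lie. Unless it coincides with the lie, this
forecast earns a higher quadratic score than the lie against every such
distribution. The scoring rule therefore does the work of both the challenges
and the reflection reports.

The second change is to make the reward for evidence independent of the
agent's own forecast. Her forecast then affects only her score, and her
evidence affects only her reward. Each choice can be analyzed on its own, at
any positive stakes, and mixing over forecasts is ruled out in a few lines.

Section~\ref{Example} illustrates the new forecasts. Section~\ref{Model} sets
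out the model, and Section~\ref{Main} states and proves the theorem.
Section~\ref{RL} describes what is borrowed from earlier work. We do not
treat the second theorem of \citet{BC}, an extension to agents who are unsure
of the state.

\section{\label{Example}Illustrative Example: Arbitration}

An arbitrator wants to order a refund if a machine was defective (state $s$)
but not if it was sound (state $t$). The buyer and the seller know which is
the case. The buyer has no evidence. The seller holds nothing, a repair
invoice, or an inspection certificate, with respective probabilities
\[
p(s)=(0,\ 0.8,\ 0.2),\qquad p(t)=(0.5,\ 0.1,\ 0.4).
\]
No document rules out either state. Still, neither state can be imitated
exactly at the other: there are too few certificates at $s$ and too few
invoices at $t$.

Suppose that the machine was defective and the seller claims $t$. The
arbitrator asks the buyer to forecast the seller's submission and pays him by
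the quadratic scoring rule. He then chooses the permitted forecast nearest to
the distribution $q$ of submissions. By hiding most invoices, the seller can
produce $q=(0.7,\ 0.1,\ 0.2)$, which is much nearer to $p(t)$ than to $p(s)$.
A buyer confined to these two forecasts would confirm the lie.

Now also permit $\pi=(0.6,\ 0.2,\ 0.2)$, the point nearest to $p(t)$ among
the distributions that the seller can produce at $s$. If $q$ gives the
certificate probability $z$, then
\[
\lVert q-p(t)\rVert^{2}-\lVert q-\pi\rVert^{2}=0.18-0.6z .
\]
At $s$ we have $z\leq0.2$, so the buyer strictly prefers $\pi$ to $p(t)$
whatever the seller hides. At $t$, with nothing hidden, $z=0.4$ and he
prefers $p(t)$. Although $\pi$ describes no state, offering it ensures that
the buyer never confirms the lie.

\section{\label{Model}Model}

The model and all definitions in this section are those of \citet{BC}.

\subsection{Environment}

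The agents are $i=1,\dots,I$, where $I\geq2$. The state lies in a finite set
$S$ and is observed by the agents but not by the designer. The designer's
goal is a social choice function (SCF) $f:S\rightarrow A$, where $A$ is a
nonempty set of outcomes. At state $s$, agent $i$ obtains
$\bar u_i(a,s)+\tau_i$ from outcome $a$ and transfer $\tau_i$. A utility
profile $\bar u$ is \emph{bounded} if
$\sup_{a,a',s}|\bar u_i(a,s)-\bar u_i(a',s)|<1$ for every $i$.

An \emph{endowment} is a finite set of articles of evidence. Agent $i$'s
possible endowments form a finite family $\mathbb{E}_i$ that is closed under
taking subsets. At state $s$, she privately draws an endowment $E_i$ from
$p_i(s)\in\Delta(\mathbb{E}_i)$, independently of the other agents, and she
may submit any subset of it. We call $E_i$ a \emph{type at $s$} if
$p_i(s)(E_i)>0$, and write $P_i=\{p_i(s):s\in S\}$. Distributions are
regarded as vectors, with the Euclidean norm.

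\subsection{Mechanisms and Bayesian Nash equilibrium}

A \emph{finite mechanism} consists of finite message sets $M_i$, an outcome
rule $g:\prod_iM_i\rightarrow A$, and transfer rules
$\tau_i:\prod_jM_j\rightarrow\mathbb{R}$. It also specifies the nonempty set
$M_i(E_i)\subseteq M_i$ of messages feasible with each endowment, subject to
\begin{equation}
F_i\subseteq E_i\quad\Longrightarrow\quad M_i(F_i)\subseteq M_i(E_i).
\label{eq:nesting}
\end{equation}
At a given state, a strategy $\sigma_i$ assigns to each endowment $E_i$ a
lottery $\sigma_i(E_i)$ over $M_i(E_i)$. A profile $\sigma$ is a
\emph{Bayesian Nash equilibrium} (BNE) if every type uses only messages that
maximize her expected payoff among those feasible for her. Since endowments
are independent, so are the messages of different agents. In particular, all
types of an agent face the same distribution of opposing messages.

\subsection{Implementation}

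\begin{definition}
A finite mechanism \emph{implements $f$ in mixed-strategy BNE} if, for every
bounded utility profile and every state $s$, a pure-strategy BNE exists, and
in every BNE each message profile $m$ that has positive probability satisfies
$g(m)=f(s)$ and $\tau_i(m)=0$ for all $i$.
\end{definition}

\subsection{Refutation}

\begin{definition}
A report $F_i\in\mathbb{E}_i$ \emph{refutes} state $t$ if it is contained in
no type of agent $i$ at $t$. State $t$ is \emph{nonrefutable at $s$} if no
type of any agent at $s$ refutes $t$.
\end{definition}

If a report does not refute $t$, neither does any of its subsets.

\section{\label{Main}Mixed-Strategy Bayesian Nash Implementation}

\subsection{No Perfect Deceptions}

A \emph{withholding rule} $\alpha_i$ assigns to each $E_i\in\mathbb{E}_i$ a
lottery $\alpha_i(E_i)$ over the subsets of $E_i$. At state $s$ it
\emph{induces} the distribution $\sum_{E_i}p_i(s)(E_i)\,\alpha_i(E_i)$. A
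\emph{perfect deception from $s$ to $t$} is a profile of withholding rules
such that $\alpha_i$ induces $p_i(t)$ at $s$ for every $i$.\footnote{In
\citet{BC}, a deception also specifies a claimed state. In a perfect
deception from $s$ to $t$, every type at $s$ claims $t$, so omitting this
coordinate changes nothing.}

\begin{definition}
An SCF $f$ satisfies \textbf{No Perfect Deceptions (NPD)} if $f(s)=f(t)$ for
all $s,t$ such that $t$ is nonrefutable at $s$ and a perfect deception from
$s$ to $t$ exists.
\end{definition}

\begin{theorem}[\citealp{BC}, Theorem 1]
\label{thm:main} There is a finite mechanism that implements $f$ in
mixed-strategy BNE if and only if $f$ satisfies NPD.
\end{theorem}

\subsection{Necessity}

This is the imitation argument of Banerjee and Chen, specialized to constant
utilities. Suppose that a mechanism implements $f$, that $t$ is nonrefutable
at $s$, and that $\alpha$ is a perfect deception from $s$ to $t$. Take
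$\bar u\equiv0$ and a BNE $\sigma$ at $t$. Transfers vanish under $\sigma$,
so every type at $t$ earns zero.

At $s$, let each endowment $E_i$ draw $F_i$ from $\alpha_i(E_i)$ and then
play $\sigma_i(F_i)$. This is feasible by \eqref{eq:nesting}. Message
profiles have the same distribution as under $\sigma$ at $t$, so the outcome
is $f(t)$ and every type earns zero. By nonrefutability, each type $E_i$ at
$s$ is contained in a type $E_i'$ at $t$. Any message feasible for $E_i$ is
feasible for $E_i'$ and faces the same distribution of opposing messages, so
it earns at most zero. We have therefore constructed a BNE at $s$ with
outcome $f(t)$. Hence $f(s)=f(t)$.

\subsection{Projected Forecasts}

For states $s$ and $t$, let $K_i(s,t)$ be the set of distributions induced at
$s$ by withholding rules that submit in full every endowment that refutes
$t$. This set is nonempty, compact, and convex, being a linear image of a
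product of simplices. Let $\pi_i(s,t)$ be its nearest point to $p_i(t)$. The
menu of forecasts about agent $i$ is the finite set
\[
X_i=\{\pi_i(s,t):s,t\in S\}.
\]
Full submission shows that $p_i(s)\in K_i(s,s)$. Thus $\pi_i(s,s)=p_i(s)$,
and $P_i\subseteq X_i$.

\begin{lemma}
\label{lem:proj} Suppose that, for every $i$, there is $q_i\in K_i(s,t)$ such
that $p_i(t)$ is a nearest point of $X_i$ to $q_i$. Then there is a perfect
deception from $s$ to $t$, and $t$ is nonrefutable at $s$.
\end{lemma}

\begin{proof}
Fix $i$ and write $q=q_i$, $p=p_i(t)$, and $\pi=\pi_i(s,t)$. The segment from
$\pi$ to $q$ lies in $K_i(s,t)$, so the distance to $p$ along it is smallest
at $\pi$. This gives $(q-\pi)\cdot(\pi-p)\geq0$, and hence
\begin{equation}
\lVert q-p\rVert^{2}\geq\lVert q-\pi\rVert^{2}+\lVert\pi-p\rVert^{2}.
\label{eq:proj}
\end{equation}
Since $\pi\in X_i$, the hypothesis gives
$\lVert q-p\rVert\leq\lVert q-\pi\rVert$. Therefore $p=\pi\in K_i(s,t)$.

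So, for every $i$, some withholding rule induces $p_i(t)$ at $s$ while
submitting in full every endowment that refutes $t$. These rules form a
perfect deception. Moreover, any $E_i$ that refutes $t$ satisfies
$p_i(s)(E_i)\leq p_i(t)(E_i)=0$, so $t$ is nonrefutable at $s$.
\end{proof}

\subsection{Implementing Mechanism}

Assume NPD. Fix any $\varepsilon>0$, and let $L$ be the largest number of
articles in any endowment. Agents' indices are read modulo $I$.

\subsubsection*{Message Space}

Agent $i$ sends
\[
m_i=(c_i,\,x_{i+1},\,F_i)\in P_i\times X_{i+1}\times\mathbb{E}_i .
\]
Here $c_i$ is a \emph{claim} about her own evidence distribution, $x_{i+1}$
is a \emph{forecast} of agent $i+1$'s submission, and $F_i$ is her evidence
report. The message is feasible with endowment $E_i$ when $F_i\subseteq E_i$,
so \eqref{eq:nesting} holds. Forecasts are indexed by their subject: $x_i$
concerns agent $i$ and is chosen by agent $i-1\neq i$.

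\subsubsection*{Outcome}

The claims \emph{name} state $t$ if $c_j=p_j(t)$ for all $j$. In that case
$g(m)=f(t)$. If they name no state, $g(m)$ is a fixed default outcome. Should
the claims name both $t$ and $t'$, then $t'$ is nonrefutable at $t$ and full
submission is a perfect deception from $t$ to $t'$. NPD then gives
$f(t)=f(t')$, so $g$ is well defined.

\subsubsection*{Transfers}

Agent $i$ is \emph{cleared} if $c_i=x_i$ and the claims name a state that
$F_i$ does not refute. Let $Q(x,F)=2x(F)-\lVert x\rVert^{2}$ be the quadratic
score. Agent $i$ receives $\tau_i=\tau_i^{1}+\tau_i^{2}+\tau_i^{3}$, where
\begin{align*}
\tau_i^{1}&=\varepsilon\,|F_i|\cdot\mathbf{1}\{i\text{ is not cleared}\}
&&\text{(reward for evidence)},\\
\tau_i^{2}&=\varepsilon\,\bigl[Q(x_{i+1},F_{i+1})-Q(c_{i+1},F_{i+1})\bigr]
&&\text{(score)},\\
\tau_i^{3}&=-(1+\varepsilon L)\cdot\mathbf{1}\{c_i\neq x_i\}
&&\text{(fine)}.
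\end{align*}

Agent $i$'s forecast enters her payoff only through $\tau_i^{2}$, and her
evidence report only through $\tau_i^{1}$. Her claim enters only through the
outcome, $\tau_i^{1}$, and $\tau_i^{3}$. A change of claim moves her outcome
utility by less than $1$ and her reward by at most $\varepsilon L$, so
\emph{the fine outweighs all other effects of her claim}.

\subsection{Sufficiency: Proof of Implementation}

Fix a bounded utility profile, a true state $s$, and a BNE at $s$. Let $q_i$
be the equilibrium distribution of $F_i$. We use ``always'' to mean at every
message profile that has positive probability.

\subsubsection*{Preliminary Results}

\begin{claim}
\label{cl:br} (i) The forecast $x_i$ is always a nearest point of $X_i$ to
$q_i$. In particular, if agent $i$ never withholds evidence, then always
$x_i=p_i(s)$.

(ii) Suppose that type $E_i$ uses the message $(c_i,x_{i+1},F_i)$. If
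claiming $c_i$ and submitting all of $E_i$ would leave her uncleared with
positive probability, then $F_i=E_i$.
\end{claim}

\begin{proof}
(i) Every type of agent $i-1$ chooses $x_i\in X_i$ to maximize
\begin{equation}
\sum_{F}q_i(F)\,Q(x_i,F)=\lVert q_i\rVert^{2}-\lVert x_i-q_i\rVert^{2}.
\label{eq:score}
\end{equation}
If agent $i$ never withholds, then $q_i=p_i(s)$, which itself lies in $X_i$.

(ii) Let $\rho>0$ be the probability in question. Full submission earns the
expected reward $\varepsilon\rho|E_i|$. Whenever she is cleared with $E_i$,
she is also cleared with any subset of it. A proper subset $F_i$ thus earns
at most $\varepsilon\rho|F_i|$, which is less.
\end{proof}

\subsubsection*{Consistency}

\begin{claim}
\label{cl:cons} There is a state $t$ such that always $c_i=x_i=p_i(t)$ for
every $i$.
\end{claim}

\begin{proof}
Fix $i$, and suppose that no element of $P_i$ is always equal to $x_i$. Then
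every claim of agent $i$ differs from $x_i$ with positive probability. By
Claim~\ref{cl:br}(ii) she never withholds, and by Claim~\ref{cl:br}(i) always
$x_i=p_i(s)$, a contradiction. So $x_i$ is a constant in $P_i$. Claiming this
constant avoids the fine and any other claim incurs it for sure. Hence always
$c_i=x_i$.

The claims are therefore constant. If they named no state, no agent would be
cleared, whatever evidence accompanied her claim. Claim~\ref{cl:br} would
then give $c_i=x_i=p_i(s)$ for all $i$, so the claims would name $s$, again a
contradiction.
\end{proof}

\subsubsection*{Implementation}

\begin{claim}
\label{cl:impl} The outcome is always $f(s)$, and all transfers are always
zero.
\end{claim}

\begin{proof}
Take $t$ from Claim~\ref{cl:cons}. A type that refutes $t$ is uncleared when
she makes her equilibrium claim and submits everything. By
Claim~\ref{cl:br}(ii), she does submit everything. Hence $q_i\in K_i(s,t)$
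for every $i$. By Claim~\ref{cl:br}(i), $p_i(t)$ is a nearest point of $X_i$
to $q_i$. Lemma~\ref{lem:proj} and NPD now give $f(t)=f(s)$, and this is the
outcome.

The lemma also says that no type at $s$ refutes $t$, so no submitted report
does. Every agent is thus cleared, and $\tau_i^{1}=0$. Since claims and
forecasts agree, $\tau_i^{2}=\tau_i^{3}=0$.
\end{proof}

\begin{claim}
\label{cl:exist} The profile in which each agent $i$ with endowment $E_i$
sends $\bigl(p_i(s),p_{i+1}(s),E_i\bigr)$ is a pure-strategy BNE at $s$.
\end{claim}

\begin{proof}
This profile yields $f(s)$ and zero transfers. Consider a deviation by a type
of agent $i$. By \eqref{eq:score}, no forecast makes the expectation of
$\tau_i^{2}$ positive. If she keeps her claim, the outcome is unchanged, she
pays no fine, and she is cleared whatever she submits. If she changes her
claim, she pays the fine, which outweighs any gain in outcome utility and
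reward.
\end{proof}

Claims \ref{cl:impl} and \ref{cl:exist} complete the proof of
Theorem~\ref{thm:main}.

\subsection{Discussion}

\begin{remark}[Size of transfers]
The score $Q$ takes values in $[-1,1]$, so
$|\tau_i(m)|\leq1+(L+2)\varepsilon$ for every $m$. As $\varepsilon$ is
arbitrary, this recovers the limited liability bound of \citet{BC}. The
stakes do not depend on the evidence probabilities. If utility differences
are bounded by $B$ instead of $1$, the same proof applies with the fine
$B+\varepsilon L$.
\end{remark}

\begin{remark}[Size of the mechanism]
Since $|P_i|\leq|S|$ and $|X_{i+1}|\leq|S|^{2}$, agent $i$ has at most
$|S|^{3}|\mathbb{E}_i|$ messages. The original mechanism has this number
multiplied by the number of reflection reports.
\end{remark}

\section{\label{RL}Related Literature}

First, the closest work is \citet{BC}, and our comparisons refer to its
current arXiv version. The model, NPD, the theorem, and the necessity argument
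are theirs. So are the circular arrangement of the agents, the offsetting
scores, the cross-check of an agent's claim against her neighbor's forecast,
and the payment per article of evidence. Our contribution is the menu of
projected forecasts, the clearing rule, and the resulting proof. When
$\pi_i(s,t)\neq p_i(t)$, the difference between the scores of these two
forecasts is a separating bet much like their challenges. Obtaining that bet
from the score means that no separate report, stake, or argument against
frivolous challenges is needed. Building refutations into $K_i(s,t)$ lets the
same bet replace their reflection device.

Second, full implementation with deterministic evidence was developed by
\citet{BL2012} and \citet{KT2012}. \citet{BCS2024} obtain mixed-strategy
implementation in that setting with a direct mechanism, and introduce the
division of lies into refutable and nonrefutable ones. \citet{CKSX2022} use
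transfers and cross-checked reports to control mixed equilibria of finite
mechanisms without evidence.

Third, the forecasting tools are classical. The quadratic score is due to
\citet{Brier1950}, and \citet{KG2004} study paying forecasters differences of
scores. Inequality \eqref{eq:proj} is the standard property of projection
onto a convex set. Its use to improve on a forecast goes back to the argument
of \citet{dF1974} that incoherent forecasts are dominated under the quadratic
score; see \citet{Predd2009} for general proper scoring rules. We apply that
idea with the distributions attainable by withholding in place of the
coherent forecasts.

\end{document}
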